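\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\vep}{\varepsilon}
\newcommand{\del}{\partial}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title[Bubbling and flat connections]{Bubbling, apparent singularities and flat connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
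We consider flat $\mathrm{SL}(2,\CC)$-connections on a compact Riemann surface $X$ of genus $g>1$, represented by projective structures with apparent singularities. Dinh, Figiel and Teschner predicted that near a stratum of the de Rham moduli space the additional singularities can be arranged in pairs bounding small bubbles, and that for odd $g$ a generic connection near an oper needs $(3g-3)/2$ such pairs. We prove both statements, and show that the description by bubbles is global: every marked Riemann surface is obtained from any given branched projective structure by inserting finitely many disjoint small bubbles. Consequently, a flat connection on $X$ is represented by a bubbling of an unbranched projective structure if and only if its monodromy is non-elementary.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A flat connection of rank two on a compact Riemann surface $X$ of genus $g>1$ can be turned into a scalar differential equation of the second order, at the price of introducing apparent singularities. Geometrically, such an equation is a branched projective structure on $X$. The least number $d$ of singularities that are needed is an invariant of the connection. For $d<2g-2$ its level sets are Simpson's strata \cite{Simpson2} in the de Rham moduli space, and $d=0$ corresponds to opers, that is, to ordinary projective structures.

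There is also a cut-and-paste way of producing apparent singularities. One slits a projective surface along an arc and glues in a slit Riemann sphere. This operation, called bubbling \cite{GKM,CDF}, keeps the monodromy, creates two singularities, and in general changes the complex structure. For quasi-Fuchsian monodromy, Ruffoni \cite{Ruffoni} proved that a generic structure with two branch points arises in this way. In that result the underlying Riemann surface is not prescribed.

Recently Dinh, Figiel and Teschner \cite{DFT} related the two pictures on a fixed surface $X$. They constructed one-parameter families of connections that enter a smaller stratum through a collision of two apparent singularities, and proved that just before the collision these two points bound a bubble. In \cite[\S\,1.3]{DFT} they stated two expectations about entire neighborhoods of the strata.
\begin{itemize}
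\item[(A)] Every connection close to a given point of a stratum can be represented with apparent singularities close to the given ones, together with pairs of nearby points, each pair bounding a small bubble.
\item[(B)] For odd $g$, a generic connection close to an oper can be represented with $3g-3$ apparent singularities that form $(3g-3)/2$ such pairs.
\end{itemize}
The second statement was proposed, with a view to the geometric Langlands correspondence, as a concrete description of an analytic neighborhood of the opers.

Our aim is to prove these statements and to show that the first one has a global counterpart. Statement (A) is Theorem \ref{th:strata}, according to which $3g-3-d$ bubbles, placed near prescribed general points, always suffice. Statement (B) is Theorem \ref{th:opers}. It says that, outside a closed set of measure zero, a connection close to an oper has exactly $2^{g}$ representations with $3g-3$ singularities, and that each of them comes from an oper by $(3g-3)/2$ small bubblings. Here a bubble is allowed to lie on top of another one; on a set of density one at the oper, all bubbles are disjoint.

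The global result is Theorem \ref{main}: starting from any branched projective structure, one can reach any point of the Teichm\"{u}ller space by inserting finitely many disjoint and arbitrarily small bubbles. Combined with the theorem of Gallo, Kapovich and Marden \cite{GKM}, it determines exactly which connections on $X$ are bubblings of opers. They are the connections with non-elementary monodromy, and they need not be close to any stratum.

The tools are classical. Statement (B) is connected with secant varieties of the bicanonical curve, as in the work of Lange and Narasimhan \cite{LN} on maximal subbundles, and bubbles are recognized by the moves of Clebsch and Hurwitz \cite{Hurwitz}. The global theorem rests on the Joukowski map, which appears in \cite{DFT} as a rescaled limit of developing maps. Bubbling along a segment is a Schiffer interior variation, and Gardiner \cite{Gardiner} observed that the latter is a quasiconformal deformation, affine on a disc. We pack the surface with such variations, much as composites are built from coated inclusions by Hashin and Shtrikman (see \cite[Ch.~7]{Milton}).

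The paper is organized as follows. In \S\,\ref{bps} we recall the basic definitions and prove Lemma \ref{recognition}, a criterion for a disc with a meromorphic function to be an iterated bubbling. In \S\,\ref{families} we study line subsheaves in a family of flat bundles, and describe in Lemma \ref{local} what happens near a zero of a subsheaf when the connection is deformed. In \S\,\ref{neighborhoods} we deduce (A) and (B). The main theorem is proved in \S\,\ref{global}, and its proof uses only \S\,\ref{bps}. Finally, in \S\,\ref{generalizations} we treat monodromy that does not lift to $\mathrm{SL}(2,\CC)$, and the analogue of (B) for even genus.

\section{Branched projective structures}\label{bps}

\subsection{Apparent singularities}\label{apparent}
Fix a closed oriented surface of genus $g>1$ with fundamental group $\Gamma$. All compact Riemann surfaces of genus $g$ are marked by it, and distances on them are measured in the hyperbolic metric.

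A \emph{branched projective structure} on a Riemann surface $Y$ is given by a non-constant holomorphic map $f$ from the universal cover of $Y$ to $\PP^{1}$, the developing map, which is equivariant with respect to a representation $\rho:\Gamma\to\mathrm{PSL}(2,\CC)$, the monodromy. The pair $(f,\rho)$ is taken up to the action of $\mathrm{PSL}(2,\CC)$. The critical points of $f$ define an effective divisor on $Y$, whose points are the \emph{apparent singularities}.

By a connection we mean a pair $(E,\nabla)$, where $E$ is a holomorphic bundle of rank two with trivial determinant, and $\nabla$ is a holomorphic $\mathrm{SL}(2,\CC)$-connection. Writing a line subbundle $L\subset E$ in a flat frame, we obtain an equivariant map to $\PP^{1}$. Thus branched projective structures on $Y$ whose monodromy is the projective monodromy of $\nabla$ are the same as line subbundles that are not $\nabla$-invariant. We say that they \emph{represent} the connection. The apparent singularities are the zeros of the homomorphism $L\to(E/L)\otimes K$ induced by $\nabla$, where $K$ is the canonical bundle, so their number is
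\begin{equation}\label{number}
d=2g-2-2\deg L.
\end{equation}
A connection is an \emph{oper} if it has a representation with $d=0$; in this case $L^{2}\simeq K$.

Recall that $\rho$ is non-elementary if its image has no finite orbit in the closure of the hyperbolic $3$-space. We shall use the following result of \cite{GKM}.

\begin{theorem*}[Gallo--Kapovich--Marden]
A representation $\rho:\Gamma\to\mathrm{PSL}(2,\CC)$ is the monodromy of an unbranched projective structure on some marked Riemann surface if and only if it is non-elementary and lifts to $\mathrm{SL}(2,\CC)$. A non-elementary representation that does not lift is the monodromy of a structure with one simple apparent singularity.
\end{theorem*}

\subsection{Bubbling}\label{bubbling}
All arcs and Jordan curves are assumed to be piecewise smooth. Let $\gamma\subset Y$ be a compact embedded arc that avoids the apparent singularities, and suppose that a branch of $f$ is injective on $\gamma$. Cut $Y$ along $\gamma$, cut $\PP^{1}$ along $f(\gamma)$, and glue the two surfaces crosswise. The result is a branched projective structure with the same monodromy, the \emph{bubbling} along $\gamma$. Since a disc around $\gamma$ has been replaced by another disc, the new surface inherits the marking.

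The ends of $\gamma$ become simple apparent singularities. They are joined by two paths with the same developed image, the \emph{twin paths}, and these bound a copy of $\PP^{1}\setminus f(\gamma)$, the \emph{bubble}. Bubblings along disjoint arcs can be performed simultaneously and give disjoint bubbles. We also consider \emph{successive} bubblings, where an arc may lie in an earlier bubble. A bubble is $\vep$-\emph{small} if, together with the bubbles on top of it, it lies in a disc of diameter less than $\vep$ in the resulting Riemann surface.

\subsection{Fillings}\label{fillings}
Let $\Delta\subset\PP^{1}$ be a Jordan domain, and let $O=\PP^{1}\setminus\Delta$. A \emph{filling} of $\Delta$ is a pair $(\Omega,h)$, where $\Omega$ is a disc bounded by a Jordan curve in a Riemann surface, and $h$ is a meromorphic function near $\overline{\Omega}$ that is univalent near $\del\Omega$ and maps $\del\Omega$ onto $\del\Delta$, preserving the boundary orientations.

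Attaching to $\Omega$ a copy $\tilde{O}$ of $O$ by means of $h$, we obtain a sphere $\Sigma$ and a holomorphic map $R:\Sigma\to\PP^{1}$ with no critical points in $\tilde{O}$. We call $n=\deg R-1$ the \emph{weight} of the filling. If $\Delta$ is a bounded domain in $\CC$, the weight is the number of poles of $h$ in $\Omega$. By the Riemann--Hurwitz formula, $h$ has $2n$ critical points in $\Omega$, counted with multiplicities.

\begin{lemma}\label{recognition}
Let $(\Omega,h)$ be a filling of $\Delta$ of weight $n$.
\begin{itemize}
\item[(i)] If $n=1$, then $h$ has two distinct critical values, they lie in $\Delta$, and $(\Omega,h)$ is the bubbling of $\Delta$ along any arc in $\Delta$ that joins them.
\item[(ii)] If $h$ has $2n$ distinct critical values, none of them on $\del\Delta$, then $(\Omega,h)$ is obtained from $\Delta$ by $n$ successive bubblings.
\end{itemize}
\end{lemma}
\begin{proof}
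A rational map of degree two has two distinct critical values, and neither of them has a non-critical preimage. Hence they do not lie in $O$. Over the complement of an arc in $\Delta$ joining them, the covering consists of two sheets glued crosswise, and one of the sheets contains $\tilde{O}$. This proves (i).

We prove (ii) by induction, the case $n=0$ being clear. Let $n>0$. Choose a base point $w_{0}\in\del\Delta$ and label its preimages by $0,\dots,n$, where $0$ is the point of $\tilde{O}$. Join $w_{0}$ to the critical values in $\Delta$ by simple paths in $\Delta$ that meet only at $w_{0}$, and let $t_{1},\dots,t_{l}$ be the corresponding monodromy transpositions, in the order in which the paths leave $w_{0}$. The monodromy along any loop in $O$ fixes $0$. Therefore the product $t_{1}\cdots t_{l}$ fixes $0$ and, since $\Sigma$ is connected, some $t_{i}$ moves $0$.

By changing the paths we can apply Hurwitz moves $(t,t')\mapsto(tt't^{-1},t)$ to consecutive terms. Choose the paths so that the number $r>0$ of terms that move $0$ is minimal. If $t$ fixes $0$ and $t'$ moves it, then $tt't^{-1}$ moves $0$, so we may assume that these $r$ terms come first. For $i\neq j$ the move takes $((0\,i),(0\,j))$ to $((i\,j),(0\,i))$, which would decrease $r$. Thus
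$$t_{1}=\dots=t_{r}=(0\,j)$$
for some $j$, and $r$ is even because the product fixes $0$. If $r\geq4$, we can delete $t_{1}$ and $t_{2}$ from the monodromy data of $R$ without losing transitivity. This gives a connected covering of $\PP^{1}$ with Euler characteristic $2(n+1)-(2n-2)=4$, which is impossible. Hence $r=2$.

Let $\gamma$ be the union of the first two paths, pushed slightly off $w_{0}$ into $\Delta$, and let $O'\subset\Delta$ be a closed disc neighborhood of $\gamma$ that contains no other critical values. The loops around all the remaining critical values fix $0$. So over $\PP^{1}\setminus\gamma$ the sheet $0$ is a separate component, which is mapped bijectively and contains $\tilde{O}$. Over $O'$ the map $R$ consists of trivial sheets and one double covering, which connects the sheets $0$ and $j$.

Replace this double covering by two trivial sheets. This cuts $\Sigma$ along a Jordan curve into two spheres. One is the sheet $0$. The other is a covering $\Sigma'$ of degree $n$ with the remaining $2n-2$ critical values. The complement in $\Sigma'$ of the sheet $j$ over $O'$ is a filling of $\PP^{1}\setminus O'$ of weight $n-1$ that satisfies the assumptions of (ii). By induction, $\Sigma'$ is obtained from $\PP^{1}$ by $n-1$ successive bubblings away from $O'$. Thus $(\Omega,h)$ is obtained by bubbling $\Delta$ along $\gamma$ and then performing these $n-1$ bubblings in the new bubble.
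\end{proof}

\section{Line subsheaves in families}\label{families}

\subsection{The space of subsheaves}\label{quot}
Fix a Riemann surface $X$. Irreducible connections on $X$ form a complex manifold $\cM$ of dimension $6g-6$, which locally carries a holomorphic family $(E_{u},\nabla_{u})$. Its tangent space is the first hypercohomology group of the complex
\begin{equation}\label{complex}
\nabla:\End_{0}E\to\End_{0}E\otimes K,
\end{equation}
where $\End_{0}E$ is the bundle of traceless endomorphisms (see \cite{Simpson1}).

Let $o\in\cM$ be a point such that $E_{o}$ has a line subbundle $L$ of positive degree. Denote by $B$ the divisor of its apparent singularities, and put $d=\deg B$. By \eqref{number} and the Riemann--Roch theorem,
\begin{equation}\label{m}
m:=\dim H^{1}(X,L^{-2})=3g-3-d.
\end{equation}

Let $U$ be a small neighborhood of $o$. For $j\geq0$ denote by $\cQ_{j}$ the space of triples $(u,M,s)$, where $u\in U$, $M$ is a line bundle of degree $\deg L-j$, and $s:M\to E_{u}$ is a non-zero homomorphism, taken up to a scalar factor. Its analytic structure is defined as follows. Choose a Poincar\'{e} bundle and an effective divisor $H$ on $X$ of large degree. The spaces
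$$\cV_{0}=H^{0}(X,M^{-1}\otimes E_{u}(H)),\qquad \cV_{1}=H^{0}(H,M^{-1}\otimes E_{u}(H)|_{H})$$
form vector bundles over $U\times\Pic^{\deg L-j}X$. The restriction map $\cV_{0}\to\cV_{1}$ has kernel $H^{0}(X,M^{-1}\otimes E_{u})$ and cokernel $H^{1}(X,M^{-1}\otimes E_{u})$. It defines a section $\tau$ of $\cV_{1}(1)$ over the bundle of lines $\PP(\cV_{0})$, and $\cQ_{j}$ is the zero locus of $\tau$. In particular, the projection $\pi:\cQ_{j}\to U$ is proper. At the points where $\tau$ is transversal, $\cQ_{j}$ is a manifold of dimension
\begin{equation}\label{dimension}
6g-6+g+\chi(M^{-1}\otimes E_{u})-1=6g-6+2j-m.
\end{equation}

The differential of $\tau$ is computed in the standard way. Modulo the image of $\cV_{0}$, it sends infinitesimal deformations $\dot{E}\in H^{1}(X,\End_{0}E_{u})$ and $\dot{M}\in H^{1}(X,\cO)$ to the class $(\dot{E}-\dot{M})s\in H^{1}(X,M^{-1}\otimes E_{u})$. Define a sheaf $N$ by
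$$0\to\cO\xrightarrow{\;s\;}M^{-1}\otimes E_{u}\to N\to0.$$
Its cohomology sequence shows that at $q=(u,M,s)$ we have an exact sequence
\begin{equation}\label{tangent}
0\to H^{0}(X,N)\to T_{q}\cQ_{j}\xrightarrow{\;d\pi\;}T_{u}U\to H^{1}(X,N)\to\operatorname{coker}d\tau\to0.
\end{equation}

Every effective divisor $D$ of degree $j$ gives a point $q_{D}\in\cQ_{j}$ over $o$, the inclusion $L(-D)\to E_{o}$. At this point $N$ is an extension of $L^{-2}(D)$ by a torsion sheaf of length $j$, so that
\begin{equation}\label{N}
h^{0}(N)=j+h^{0}(L^{-2}(D)),\qquad H^{1}(X,N)=H^{1}(X,L^{-2}(D)).
\end{equation}
The map $T_{o}U\to H^{1}(X,N)$ is the composition of
$$\kappa:T_{o}U\to H^{1}(X,\End_{0}E_{o})\to H^{1}(X,\mathrm{Hom}(L,E_{o}/L))=H^{1}(X,L^{-2})$$
with the natural surjection $H^{1}(X,L^{-2})\to H^{1}(X,L^{-2}(D))$.

\subsection{Transversality}
The next statement is familiar from the study of the strata (cf.\ \cite[\S\,7]{Simpson2}). We include its short proof.

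\begin{lemma}\label{transversal}
The map $\kappa$ is surjective. Consequently, $\cQ_{j}$ is a manifold of dimension \eqref{dimension} near every point $q_{D}$.
\end{lemma}
\begin{proof}
The image of $T_{o}U$ in $H^{1}(X,\End_{0}E_{o})$ is the kernel of the map induced by \eqref{complex}. By Serre duality, its annihilator is $\nabla H^{0}(X,\End_{0}E_{o})$. The dual of $H^{1}(X,L^{-2})$ is the space of holomorphic $1$-forms with values in $\mathrm{Hom}(E_{o}/L,L)\subset\End_{0}E_{o}$. So it suffices to show that if $\varphi\in H^{0}(X,\End_{0}E_{o})$ and $\nabla\varphi$ is such a form, then $\varphi=0$.

Since $H^{0}(X,L^{-2})=0$, the endomorphism $\varphi$ preserves $L$. In a local frame adapted to $L$ we have
$$\nabla=d+\begin{pmatrix}\alpha&\beta\\ \eta&-\alpha\end{pmatrix},\qquad \varphi=\begin{pmatrix}\varphi_{1}&\varphi_{2}\\0&-\varphi_{1}\end{pmatrix},$$
where $\eta\not\equiv0$ by irreducibility. The lower left entry of $\nabla\varphi$ is $2\varphi_{1}\eta$, so $\varphi_{1}=0$. The upper left entry is then $-\varphi_{2}\eta$, so $\varphi_{2}=0$. The second assertion follows from \eqref{tangent}.
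\end{proof}

\subsection{The developing map near a zero}\label{zero}
Let $D=\sum n_{p}\,p$ be an effective divisor of degree $j$ that is disjoint from $B$. Near each point $p$ of $D$ choose a flat frame of $E_{u}$ that depends holomorphically on $u$, and such that the developing map of $L$ vanishes at $p$. This map is a local coordinate $z$. Trivializing the Poincar\'{e} bundle and choosing $s$ holomorphically, for $q=(u,M,s)$ close to $q_{D}$ we can write
$$s=(a(z),b(z)),\qquad h=a/b,$$
where $a$ and $b$ depend holomorphically on $z$ and $q$, and $(a,b)=(z^{n_{p}+1},z^{n_{p}})$ for $q=q_{D}$. The function $h$ is the developing map of the line subbundle generated by the image of $s$.

\begin{lemma}\label{local}
For every sufficiently small $\delta>0$ there is a neighborhood $\cW$ of $q_{D}$ in $\cQ_{j}$ with the following property. Let $q\in\cW$ and $\delta\leq r\leq2\delta$. Then for each point $p$ of $D$ there is a disc $\Omega_{p}\subset\{|z|<3\delta\}$ such that $(\Omega_{p},h)$ is a filling of $\{|w|<r\}$. All zeros of $s$ lie in these discs, and the weight of $(\Omega_{p},h)$ is $n_{p}$ minus the number of zeros of $s$ in $\Omega_{p}$.
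\end{lemma}
\begin{proof}
As $q\to q_{D}$, the function $h$ tends to $z$ uniformly on the annulus $\delta/4\leq|z|\leq4\delta$. For $q$ close to $q_{D}$ it therefore has an inverse branch on $\delta/2<|w|<3\delta$ that is close to the identity. Let $\Omega_{p}$ be the disc bounded by the image of the circle $|w|=r$ under this branch. The zeros of $s$ tend to points of $D$. By Rouch\'{e}'s theorem, $b$ has $n_{p}$ zeros in $\Omega_{p}$, and the poles of $h$ are what remains of them after the common zeros of $a$ and $b$ are cancelled.
\end{proof}

Replacing each $\Omega_{p}$ by the round disc $\{|w|<r\}$, attached by $h$, we obtain a branched projective structure with the same monodromy on another Riemann surface. We call it the \emph{reduced structure}. Its Riemann surface tends to $X$ when the attaching maps tend to the identity.

\section{Neighborhoods of the strata}\label{neighborhoods}

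\subsection{Arbitrary strata}
Here we prove statement (A). We keep the notation of \S\,\ref{quot}.

\begin{theorem}\label{th:strata}
Let $o\in\cM$ be represented with a divisor of apparent singularities $B$ of degree $d<2g-2$. Put $m=3g-3-d$, and let $p_{1},\dots,p_{m}$ be general points of $X$. Then for every $\vep>0$, every connection sufficiently close to $o$ is represented by a branched projective structure on $X$ whose apparent singularities consist of $d$ points that are $\vep$-close to the points of $B$, and of at most one pair of points $\vep$-close to each $p_{i}$. The pairs are joined by twin paths that bound disjoint $\vep$-small bubbles.
\end{theorem}
\begin{proof}
By \eqref{m}, the space $H^{0}(X,K\otimes L^{2})$ has dimension $m$. Hence a general divisor $D=p_{1}+\dots+p_{m}$ is reduced, is disjoint from $B$, and satisfies $H^{0}(X,K\otimes L^{2}(-D))=0$. Then $H^{1}(X,N)=0$ at $q_{D}$, and by \eqref{tangent} the projection $\cQ_{m}\to U$ is a submersion at this point. So it has a holomorphic section $u\mapsto(u,M_{u},s_{u})$ through $q_{D}$.

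For $u$ close to $o$, Lemma \ref{local} gives near each $p_{i}$ a filling of weight $0$ or $1$. In the first case it contains no apparent singularities, and in the second case it is a bubbling by Lemma \ref{recognition}\,(i). Outside these fillings $s_{u}$ does not vanish, and the apparent singularities are the zeros of $s_{u}\wedge\nabla_{u}s_{u}\in H^{0}(X,K\otimes M_{u}^{-2})$. As $u\to o$, the divisor of this section tends to $B+2D$, which accounts for the remaining $d$ points.
\end{proof}

\subsection{Opers}
If the positions of the bubbles are allowed to depend on the connection, half as many are needed. Statement (B) is contained in the following result, where measure and density refer to any coordinate chart of $\cM$.

\begin{theorem}\label{th:opers}
Let $g$ be odd, let $k=(3g-3)/2$, and let $o\in\cM$ be an oper. For every $\vep>0$ there are a neighborhood $U$ of $o$ and a closed subset $Z\subset U$ of measure zero with the following properties.
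\begin{itemize}
\item[(i)] Every $u\in U\setminus Z$ has exactly $2^{g}$ representations with $3g-3$ apparent singularities, and none with fewer.
\item[(ii)] Each of these representations is obtained from an unbranched projective structure by $k$ successive bubblings, with $\vep$-small bubbles.
\item[(iii)] For $u$ in a subset of $U\setminus Z$ of density one at $o$, the $k$ bubbles are disjoint in each of the $2^{g}$ representations.
\end{itemize}
\end{theorem}
\begin{proof}
We have $\deg L=g-1$, $B=0$ and $m=2k$. Let $j\leq k$. Since $k<2g-2$, a line bundle of degree $g-1-j$ has no non-zero maps to $E_{o}/L=L^{-1}$. Thus the fiber of $\cQ_{j}$ over $o$ consists of the points $q_{D}$, and is parameterized by the $j$-th symmetric power of $X$. Using Lemma \ref{transversal} and properness, we shrink $U$ so that $\cQ=\cQ_{k}$ and $\cQ_{k-1}$ are cut out transversally. Their dimensions are $6g-6$ and $6g-8$.

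Let $Z_{1}$ be the union of the image of $\cQ_{k-1}$ and of the set of critical values of $\pi:\cQ\to U$. It is closed and has measure zero. If $u\notin Z_{1}$, then $E_{u}$ has no line subsheaves of degree greater than $g-1-k$. So by \eqref{number} there are no representations with fewer than $3g-3$ singularities, and those with $3g-3$ singularities are the points of $\pi^{-1}(u)$. These points are transversal zeros of $\tau$ over $u$. The ranks of $\cV_{1}$ and $\cV_{0}$ differ by $g-1$, and the Grothendieck--Riemann--Roch theorem gives $c(\cV_{1}-\cV_{0})=e^{2\theta}$, where $\theta$ is the class of the theta divisor (see \cite[Ch.~VII--VIII]{ACGH}). Hence the number of zeros is
$$\int_{\PP(\cV_{0})|_{u}}c_{\mathrm{top}}(\cV_{1}(1))=\int_{\Pic^{g-1-k}X}c_{g}(\cV_{1}-\cV_{0})=\int_{\Pic^{g-1-k}X}\frac{(2\theta)^{g}}{g!}=2^{g}.$$
This is the classical count of maximal subbundles, which goes back to C.~Segre, and it proves (i).

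For each effective divisor $D$ of degree $k$ choose $\delta$ so that the discs $|z|\leq4\delta$ around the points of $D$ are disjoint and have diameter less than $\vep$. Let $\cW_{D}\subset\cQ$ be a connected open neighborhood of $q_{D}$ as in Lemma \ref{local}. We may assume that for $q\in\cW_{D}$ the Wronskian $a'b-ab'$ has exactly $2n_{p}$ zeros $x_{1},\dots,x_{2n_{p}}$ in the disc around $p$, all of them in $\Omega_{p}$. Put
$$\Theta_{D}=\prod_{p}\;\prod_{i\neq l}\bigl(a(x_{i})b(x_{l})-a(x_{l})b(x_{i})\bigr).$$
Being symmetric in the zeros, this is a holomorphic function on $\cW_{D}$. If $\Theta_{D}(q)\neq0$, then $s$ has no zeros, and each filling $(\Omega_{p},h)$ has weight $n_{p}$ and $2n_{p}$ distinct critical values. Choose $r$ so that none of them lies on the circle $|w|=r$. By Lemma \ref{recognition}\,(ii), the structure defined by $q$ is obtained from the reduced structure, which is unbranched, by $\sum n_{p}=k$ successive bubblings with $\vep$-small bubbles.

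We claim that $\Theta_{D}\not\equiv0$. Indeed, $\cW_{D}$ contains a point $q_{D'}$ with $D'$ reduced. The triples for which $s$ has a zero form the image of $\cQ_{k-1}\times X$, which has dimension at most $6g-7$. So there are points $q$ arbitrarily close to $q_{D'}$ for which $s$ has no zeros. Apply Lemma \ref{local} to $D'$ with a much smaller $\delta$. By Lemma \ref{recognition}\,(i), near each point $p'$ of $D'$ the function $h$ has two critical points, with distinct critical values close to $z(p')$. The values $z(p')$ belonging to the same disc are distinct, and therefore $\Theta_{D}(q)\neq0$.

Now cover the compact fiber $F=\pi^{-1}(o)$ by the interiors of finitely many compact sets $C_{i}\subset\cW_{D_{i}}$, and shrink $U$ so that they cover $\pi^{-1}(U)$. The sets $\pi(C_{i}\cap\{\Theta_{D_{i}}=0\})$ are compact and have measure zero. Adding them to $Z_{1}$ and intersecting with $U$, we obtain a set $Z$ for which (i) and (ii) hold.

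To prove (iii), let $\cW$ be the union of the sets $\cW_{D}$ over all reduced $D$, and let $Z'=\pi(\cQ\setminus\cW)$. For $u\notin Z\cup Z'$ every point of $\pi^{-1}(u)$ has $k$ disjoint fillings of weight one, and hence $k$ disjoint bubbles. It remains to show that $Z'$ has density zero at $o$.

By \eqref{tangent} and \eqref{N}, the kernel of $d\pi$ has dimension $k$ at each point of $F$. Since $\dim F=k$, the fiber is a submanifold and its tangent space is this kernel. Take coordinates on $U$ centered at $o$, and coordinates $(x,y)$ on $\cQ$ centered at $q_{D}$ in which $F=\{y=0\}$. Then
$$\pi(x,y)=A(x)y+O(|y|^{2}),$$
where the linear map $A(0)$ is injective. So if $q_{i}\to q_{D}$ and $q_{i}\notin F$, all limit points of $\pi(q_{i})/|\pi(q_{i})|$ lie in the image of $d\pi$ at $q_{D}$. According to \eqref{tangent}, this image is $\kappa^{-1}\langle D\rangle$, where
$$\langle D\rangle=\ker\bigl(H^{1}(X,K^{-1})\to H^{1}(X,K^{-1}(D))\bigr)$$
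has dimension $k$; it is the span of $D$ on the bicanonical curve. A sequence in $\cQ\setminus\cW$ can accumulate at $q_{D}$ only if $D$ is not reduced. Such divisors form a compact family of dimension $k-1$, so their spans fill a closed algebraic cone of dimension at most $2k-1<3g-3$. Since $\kappa$ is surjective, all limit directions of $Z'$ at $o$ lie in a closed cone of measure zero, and $Z'$ has density zero at $o$.
\end{proof}

\section{Bubbling and the Teichm\"{u}ller space}\label{global}

\subsection{Beltrami differentials}\label{beltrami}
Let $Y$ be a marked Riemann surface and let $T_{g}$ be the Teichm\"{u}ller space. For a Beltrami differential $\mu$ on $Y$ with $\|\mu\|_{\infty}<1$, denote by $\Phi(\mu)\in T_{g}$ the image of $Y$ under a quasiconformal map with the coefficient $\mu$. We need the following standard facts (see \cite{AB,Nag}).
\begin{itemize}
\item[(T1)] If $\|\mu_{n}\|_{\infty}\leq\lambda<1$ and $\mu_{n}\to\mu$ in measure, then $\Phi(\mu_{n})\to\Phi(\mu)$.
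\item[(T2)] The map $\Phi$ is holomorphic on the unit ball of $L^{\infty}$. Its differential at $0$ sends $\nu$ to the linear functional $\psi\mapsto\int_{Y}\nu\psi$ on $H^{0}(Y,K^{2})$.
\item[(T3)] For a marked surface $X$ and $\lambda<1$, the quasiconformal homeomorphisms $Y\to X$ that respect the markings and have coefficients bounded by $\lambda$ form an equicontinuous family.
\end{itemize}

\subsection{Bubbling along a focal segment}\label{ellipses}
Suppose that $Y$ carries a branched projective structure. By a projective chart we mean a local coordinate $z$ that is a M\"{o}bius transform of a branch of the developing map. For $z_{0}\in\CC$, $r>0$ and $|c|<1$ consider the ellipse
$$\cE(z_{0},r,c)=\{z_{0}+w-c\bar{w}:|w|<r\}.$$
Its foci are $z_{0}\pm2r\sqrt{-c}$. The next lemma is a version of Gardiner's description \cite{Gardiner} of the Schiffer variation. It is important here that $c$ need not be small.

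\begin{lemma}\label{ellipse}
Let $\cE_{i}=\cE(z_{i},r_{i},c_{i})$, $c_{i}\neq0$, be finitely many ellipses whose closures are disjoint and lie in projective charts. Let $Y'$ be obtained from $Y$ by bubbling along the segments that join their foci. Then there is a quasiconformal homeomorphism $Y\to Y'$ that respects the markings, maps each $\cE_{i}$ onto a disc containing the corresponding bubble, and has the Beltrami coefficient $c_{i}\,d\bar{z}/dz$ on $\cE_{i}$ and $0$ elsewhere.
\end{lemma}
\begin{proof}
It is enough to consider one ellipse $\cE=\cE(0,r,c)$. The Joukowski map
$$h(w)=w-\frac{cr^{2}}{w}$$
is univalent for $|w|>r\sqrt{|c|}$, and on the circle $|w|=r$ it coincides with the real linear map $w\mapsto w-c\bar{w}$. Thus $(\{|w|<r\},h)$ is a filling of $\cE$ of weight one, and its critical values are the foci. By Lemma \ref{recognition}\,(i), the surface $Y'$ is obtained from $Y$ by replacing $\cE$ with the disc $|w|<r$, attached by $h$. Take the identity map outside $\cE$, and on $\cE$ take the inverse of the linear map,
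$$w=\frac{z+c\bar{z}}{1-|c|^{2}}.$$
The two maps agree on $\del\cE$ and define the required homeomorphism.
\end{proof}

\subsection{The main theorem}
We can now remove all assumptions of closeness.

\begin{theorem}\label{main}
Let $\sigma$ be a branched projective structure on a marked Riemann surface $Y$ of genus $g>1$, let $X\in T_{g}$ be arbitrary, and let $\vep>0$. Then there are finitely many disjoint arcs in $Y$, each a straight segment in a projective chart, such that the bubbling of $\sigma$ along them is a branched projective structure on $X$. The arcs have diameter less than $\vep$, and the bubbles are $\vep$-small.
\end{theorem}
\begin{proof}
Choose an orientation-preserving diffeomorphism $\phi:Y\to X$ that respects the markings. After an isotopy, we may assume that it is conformal on a disc $V\subset Y$ with a projective coordinate $z$. Its Beltrami differential $\mu$ is smooth, vanishes on $V$, and satisfies $\Phi(\mu)=X$. Fix $\lambda$ with $\|\mu\|_{\infty}<\lambda<1$. By (T3), there is $0<\delta<\vep$ such that every map of that family takes sets of diameter less than $\delta$ to sets of diameter less than $\vep$. We shall find disjoint ellipses of diameter less than $\delta$, with $|c_{i}|\leq\lambda$, for which the differential in Lemma \ref{ellipse} is mapped by $\Phi$ to $X$. This will prove the theorem.

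First we approximate $\mu$. Up to a set of measure zero, the open set $\{\mu\neq0\}$ is a disjoint union of countably many domains of projective charts. In these domains consider the closed ellipses $\overline{\cE}(z_{0},r,\mu(z_{0}))$ of diameter less than $\delta$ on which $|\mu(z)-\mu(z_{0})|<1/n$. Their eccentricities are bounded away from $1$, and every point is the center of arbitrarily small ones. By the Vitali covering theorem, finitely many disjoint ellipses of this kind cover $\{\mu\neq0\}$ except for a set of area less than $1/n$. Let $\mu_{n}$ be equal to $\mu(z_{0})\,d\bar{z}/dz$ on each of them, and to $0$ elsewhere. Then $\|\mu_{n}\|_{\infty}\leq\lambda$, the ellipses avoid $V$, and $\mu_{n}\to\mu$ in measure.

Next we use $V$ to correct the error. A non-zero holomorphic quadratic differential on $X$ cannot vanish on $\phi(V)$. So there are points $z_{1},\dots,z_{3g-3}\in V$ such that the functionals $\psi\mapsto(\phi^{*}\psi/dz^{2})(z_{j})$ form a basis of $H^{0}(X,K^{2})^{*}$. Fix $r$ so small that the discs $|z-z_{j}|\leq2r$ are disjoint, lie in $V$, and have diameter less than $\delta$. For $c\in\CC^{3g-3}$, $|c|\leq\lambda$, let $\nu(c)$ be equal to $c_{j}\,d\bar{z}/dz$ on $\cE(z_{j},r,c_{j})$, and to $0$ elsewhere. Put
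$$G(c)=\Phi(\mu+\nu(c)),\qquad G_{n}(c)=\Phi(\mu_{n}+\nu(c)).$$
By (T1), these maps are continuous, and $G_{n}(c^{(n)})\to G(c)$ whenever $c^{(n)}\to c$. Hence $G_{n}\to G$ uniformly.

Since $\phi$ is conformal on $V$, the point $G(c)$ is the deformation of $X$ by the Beltrami differential $\phi_{*}\nu(c)$. By the mean value property, for $\psi\in H^{0}(X,K^{2})$ we have
$$\int_{X}\phi_{*}\nu(c)\,\psi=\pi r^{2}\sum_{j}c_{j}\,(\phi^{*}\psi/dz^{2})(z_{j})+o(|c|).$$
Applying (T2) to $X$, we obtain in a holomorphic chart of $T_{g}$ centered at $X$
$$G(c)=\Lambda c+o(|c|),$$
where $\Lambda$ is an invertible linear map. Choose $t>0$ so small that $|c-\Lambda^{-1}G(c)|\leq t/2$ for $|c|\leq t$. For large $n$ the continuous map $c\mapsto c-\Lambda^{-1}G_{n}(c)$ takes the ball $|c|\leq t$ to itself, and by Brouwer's theorem it has a fixed point $c$. For this point
$$\Phi(\mu_{n}+\nu(c))=X.$$
The ellipses defining $\mu_{n}$, together with those $\cE(z_{j},r,c_{j})$ for which $c_{j}\neq0$, have the required properties.
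\end{proof}

\begin{corollary}\label{all}
For a connection $(E,\nabla)$ on $X$ the following conditions are equivalent.
\begin{itemize}
\item[(i)] Its projective monodromy is non-elementary.
\item[(ii)] It is represented by a structure obtained from an unbranched projective structure by finitely many successive bubblings.
\item[(iii)] For every $\vep>0$ it has a representation whose apparent singularities are simple and split into pairs, joined by twin paths that bound disjoint $\vep$-small bubbles.
\end{itemize}
\end{corollary}
\begin{proof}
If (i) holds, the Gallo--Kapovich--Marden theorem gives an unbranched structure $\sigma$ with the same projective monodromy on some surface $Y$. By Theorem \ref{main}, a bubbling of $\sigma$ with disjoint $\vep$-small bubbles is a structure on $X$, and by \S\,\ref{apparent} it represents $(E,\nabla)$. This is (iii). Removing the bubbles shows that (iii) implies (ii). Finally, bubbling preserves the monodromy, and the monodromy of an unbranched structure is non-elementary, so (ii) implies (i).
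\end{proof}

\begin{remark}
Theorem \ref{main} gives in the same way a global form of (A) for every stratum. If the isomonodromic deformation of $(E,\nabla)$ to some Riemann surface can be represented with $d$ apparent singularities, then $(E,\nabla)$ itself can be represented with $d$ apparent singularities together with pairs bounding disjoint $\vep$-small bubbles. Unlike Theorems \ref{th:strata} and \ref{th:opers}, this argument gives no bound on the number of pairs.
\end{remark}

\subsection{Generalizations}\label{generalizations}
Theorem \ref{main} makes no assumption on the monodromy. Therefore, by the second part of the Gallo--Kapovich--Marden theorem, a non-elementary representation that does not lift to $\mathrm{SL}(2,\CC)$ is, on every marked Riemann surface, the monodromy of a structure in which all apparent singularities but one are paired by disjoint $\vep$-small bubbles.

Statement (B) also has an analogue for even $g\geq4$. Put $k=(3g-2)/2$, so that again $k<2g-2$. Near an oper, $\cQ_{k}$ and $\cQ_{k-1}$ are now manifolds of dimensions $6g-5$ and $6g-7$, and the functions $\Theta_{D}$ are non-zero by the same argument as in the proof of Theorem \ref{th:opers}. The projection $\cQ_{k}\to U$ is surjective by Nagata's theorem \cite{Nagata} that a bundle of rank two and degree zero has a line subbundle of degree at least $-g/2$. Apply Sard's theorem to this projection and to its restrictions to the smooth strata of the hypersurfaces $\Theta_{D_{i}}=0$. For almost every $u\in U$ the fiber is a curve that meets these hypersurfaces in at most countably many points. Thus almost every connection close to an oper has a one-parameter family of representations with the minimal number $3g-2$ of apparent singularities, and all but countably many of them are obtained from an unbranched structure by $(3g-2)/2$ successive bubblings with $\vep$-small bubbles.

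\end{document}
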